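\documentclass[11pt]{article}

\usepackage{fullpage, amsmath, amssymb, amsthm}
\usepackage{nicefrac}
\usepackage{algorithm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\def\A{\mathcal{A}}
\def\Opt{\mathcal{O}}

\begin{document}

\title{A Short Proof of the $\nicefrac{1}{4}$ Guarantee for Dynamic Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a market that agents join one at a time. Each agent can be matched for $d$ periods, and each pair of agents has its own match value. Ashlagi, Burq, Jaillet and Saberi proved that an online algorithm can collect $\nicefrac{1}{4}$ of the offline optimum. The known proofs build a collection of paths and then round it online to a matching.

We give a proof with no paths to round. The algorithm keeps two matchings, and every agent buys in one and sells in the other. A single coin, tossed at the start, selects the matching that is carried out. The analysis takes two paragraphs and uses no outside result.

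We also give a short proof of the guarantee for the original algorithm, and show that keeping five matchings instead of two yields a ratio of $\nicefrac{4}{15}$.
\end{abstract}

\section{Introduction}

We consider a planner who pairs up agents as they pass through a market. An agent can wait $d$ periods for a partner, the value of a match depends on the pair, and nothing is known about agents who have yet to arrive. Passengers waiting to share a ride are a typical example. The difficulty is that a match made for an agent who is about to leave also uses up her partner, who might have had a far better match a moment later.

The main theorem of \citet{abjs2018} is that a randomized algorithm achieves a competitive ratio of $\nicefrac{1}{4}$ in this model, for arbitrary graphs and values. Their algorithm is called \emph{Postponed Dynamic Deferred Acceptance} (PDDA). Our aim is to prove this guarantee as simply as possible.

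\subsection*{Main contributions}

We introduce the \emph{Two Markets} algorithm. It keeps two tentative matchings, which we call markets. An arriving agent bids greedily on one earlier agent, in the market where that agent sells, and then becomes a seller in the other market. Nobody buys and sells in the same market, so each market is a matching by construction. The usual greedy inequality shows that the two together are worth half of the optimum. Picking one at random gives $\nicefrac{1}{4}$ (Theorem~\ref{th:main}), with one random bit for the whole run.

Theorem~\ref{th:main} is the main result, and its proof is complete in Section~\ref{sec:proof-main}. We add two results that it does not depend on. First, we prove the guarantee for PDDA itself, without analyzing the auction inside it (Theorem~\ref{th:pdda}). Second, we show that the same idea with five markets is $\nicefrac{4}{15}$-competitive (Theorem~\ref{th:five}).

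\subsection*{Related literature}

The proof of \citet{abjs2018} tracks the dual variables of an ascending auction, and relies on monotonicity and conservation properties of the Hungarian method. The simplest earlier proof we know is that of the \emph{Postponed Greedy} algorithm \citep[Theorem~3.3]{abdjss2018}; see also \citet{dutta2018} and the journal version \citep{abdjss2023}. It runs a greedy rule on a virtual graph with two copies of every agent, which produces a union of paths. A second online procedure rounds these paths to a matching. That procedure leaves each agent's role undetermined on arrival, tosses a fresh coin when the first agent of a path reaches her deadline, and passes roles along the path as further deadlines come. One then checks that the outcome is a matching and that every agent ends up a seller with probability $\nicefrac{1}{2}$.

We keep the bidding rule of Postponed Greedy and its inequality \eqref{eq:greedy}. Both go back to greedy allocation with submodular valuations \citep{lehmann2006} and to matching with free disposal \citep{feldman2009}. Our observation is that nothing needs to be postponed. An agent bids only once, so the only earlier agent she can ever be matched to is known when she arrives. Her role can be fixed at that moment, whether or not her bid survives. This removes the virtual graph, the paths, the undetermined roles and the rounding procedure, together with its probabilistic analysis.

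Placing edges alternately in two matchings appears in the offline algorithm of \citet{drake2003}. Keeping a few matchings online and choosing one at random has been used for edge arrivals by \citet{chiplunkar2015} and \citet{buchbinder2019}. Our proof for PDDA uses, and reproves, the fact that buyers and sellers are complements in the assignment problem \citep{shapley1962}. The five-market algorithm weights a seller's bids by their rank, an idea of \citet{feldman2009}.

\section{Model}

Agents $1,\dots,T$ arrive in this order, agent $j$ in period $j$. Two agents $i<j$ are \emph{neighbors} if $j\le i+d$. They then form an edge $(i,j)$ of value $v_{i,j}\ge 0$; we always write the earlier agent first. The values are arbitrary and fixed in advance.

When $j$ arrives, the planner learns the values of her edges to all her earlier neighbors. This includes neighbors who are already matched. PDDA and Postponed Greedy use the same information, since a copy of such an agent stays in their virtual graph.

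Agent $i$ becomes \emph{critical} at the end of period $i+d$, after that period's arrival, if any. This is her last chance to be matched. Matches are irrevocable. We write $\Opt$ for the value of a maximum-weight matching of the whole graph, and $\A$ for the expected value collected by the algorithm under discussion. The algorithm is \emph{$c$-competitive} if $\A\ge c\,\Opt$ on every instance.

\section{Main results}

Take $d=1$ and three agents. The planner must accept or reject the edge $(1,2)$ before seeing $v_{2,3}$, and either choice can be arbitrarily bad. It is therefore natural to follow two plans, one containing $(1,2)$ and one in which agent $2$ waits for a later partner. Our algorithm does this for every agent.

\subsection{Algorithm with two markets}

A \emph{market} is a set of tentative edges. Each agent $i$ is told on arrival in which of two markets she \emph{sells}. Her \emph{price} $p_i$ is the value of her edge in that market, or $0$ if she has none.

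\begin{algorithm}[H]
\caption{Two Markets}
\label{alg:two}
\begin{itemize}
\item Start with two empty markets. Toss a fair coin to decide which one is \emph{real}.
\item \emph{When $j$ arrives,} find an earlier neighbor $i$ that maximizes $v_{i,j}-p_i$, taking the earliest in a tie.
\begin{itemize}
\item If $v_{i,j}>p_i$, then $j$ \emph{bids} on $i$: in the market where $i$ sells, the edge $(i,j)$ replaces $i$'s current edge, if any. Agent $j$ sells in the other market.
\item Otherwise, or if $j$ has no earlier neighbor, $j$ makes no bid and sells in the first market.
\end{itemize}
\item \emph{When $i$ becomes critical,} if the real market contains an edge $(i,j)$ with $j>i$, match $i$ to $j$.
\end{itemize}
\end{algorithm}

The last step does not change the markets, so they evolve in the same way for both outcomes of the coin.

\begin{theorem}
\label{th:main}
Two Markets is $\nicefrac{1}{4}$-competitive for arbitrary graphs and values.
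\end{theorem}

\subsection{The original algorithm}

PDDA gives each agent $k$, on arrival, a seller copy $s_k$ and a buyer copy $b_k$. Each edge $(i,j)$ becomes an edge of value $v_{i,j}$ between $s_i$ and $b_j$. After every arrival, an auction updates a tentative matching of the copies that are present. Following the convention under which \citet{abjs2018} state their theorem, the bid increment tends to zero and the auction returns a maximum-weight matching. We need nothing else about the auction, and allow any tie-breaking that ignores the coins below.

When $k$ becomes critical, her remaining copies are removed, and so is the tentative partner $b_l$ of $s_k$, if there is one. If $k$ has no status yet, a fair coin makes her a \emph{buyer} or a \emph{seller}. Agent $l$, if she exists, gets the opposite status, and is matched to $k$ if $k$ is a seller.

\begin{theorem}[\citealp{abjs2018}, Theorem~3.4]
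\label{th:pdda}
On every instance, PDDA collects at least $\Opt/4$ in expectation.
\end{theorem}

\section{Analysis}

\subsection{Proof of Theorem \ref{th:main}}
\label{sec:proof-main}

In the market where an agent sells, she makes no bid and keeps only the last bid she has received. In the other market, she receives no bid and makes at most one. So both markets are matchings. An edge $(i,j)$ can be replaced only by a neighbor of $i$, so it is permanent once $i$ is critical, and at that time $j$'s deadline has not passed. Hence the planner collects exactly the final edges of the real market. Writing $p_i$ for the final prices, the two markets together are worth $\sum_i p_i$, and so $\A=\frac12\sum_i p_i$.

Let $q_j\ge0$ be the amount by which $j$'s bid raises a price, or $0$ if she makes no bid. Then $\sum_j q_j=\sum_i p_i$. Since $j$ takes the largest increase available and prices never fall,
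\begin{equation}
\label{eq:greedy}
v_{i,j}\le p_i+q_j\qquad\text{for every edge }(i,j).
\end{equation}
Summing over a maximum-weight matching, in which no agent appears twice, gives
\[
\Opt\le\sum_i p_i+\sum_j q_j=4\A. \tag*{\qedsymbol}
\]

\subsection{Proof of Theorem \ref{th:pdda}}

Say that $(k,l)$ is \emph{recorded} if $s_k$ is removed together with its partner $b_l$. Let $p_k=v_{k,l}$ in that case, and $p_k=0$ if $s_k$ leaves without a partner. The recorded pairs do not depend on the coins. Every agent is first in at most one of them and second in at most one, and the two agents of a pair have opposite statuses. So the pairs that begin with a seller form a matching. Reversing all the coins reverses all the statuses, and therefore $\A=\frac12\sum_k p_k$.

Let $S$ and $B$ be the seller and buyer copies currently present, and let $F(S,B)$ be the maximum weight of a matching between them. Adding $s_k$ on arrival and removing $b_k$ at the deadline have no effect, because these copies are isolated at those times. Adding $b_j$ raises $F$ by some $q_j\ge0$. Removing $s_k$ and its partner lowers $F$ by exactly $p_k$, because what remains of a maximum-weight matching is optimal for the remaining copies. As $F$ starts and ends at $0$, we have $\sum_j q_j=\sum_k p_k$. It now suffices to prove \eqref{eq:greedy} and sum as before.

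Fix an edge $(i,j)$, let $s=s_i$, and consider the marginal value
\[
\mu=F(S,B)-F(S-s,B).
\]
When $b_j$ arrives, one option is to match it to $s$ and match the rest optimally. So $q_j\ge v_{i,j}-\mu$, with $\mu$ evaluated just before the arrival. When $i$ becomes critical we have $\mu\le p_i$, as we see by deleting $s$ from the tentative matching. It remains to check that $\mu$ does not fall in between.
\begin{itemize}
\item \emph{Another seller $s_k$ leaves with its partner, if any.} Then $F(S,B)$ falls by exactly $p_k$. The term $F(S-s,B)$ falls by at least $p_k$, since the removed edge can be added to any matching of the remaining copies.
\item \emph{A buyer $b$ arrives.} Take optimal matchings $M$ for $(S,B)$ and $N$ for $(S-s,B+b)$. The component of $b$ in $M\cup N$ is a path, possibly trivial, that starts at $b$. It enters each of its sellers by an edge of $N$, so it avoids $s$. Exchanging $M$ and $N$ along this path gives matchings for $(S,B+b)$ and $(S-s,B)$ with the same total value. Thus
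\[
F(S,B+b)+F(S-s,B)\ge F(S,B)+F(S-s,B+b),
\]
which says that $\mu$ does not fall. \hfill\qedsymbol
\end{itemize}

\section{Extensions: Ratios above $\nicefrac{1}{4}$}

\subsection{Five markets}

The \emph{Five Markets} algorithm keeps five markets and chooses the real one uniformly at random. Each agent $i$ sells in three of them and has a price in each. Denote these prices, in sorted order, by $\alpha_i\ge\beta_i\ge\gamma_i$, and let
\[
\Phi=\sum_i\bigl(3(\alpha_i+\beta_i+\gamma_i)+\alpha_i\bigr).
\]
An arriving agent $j$ takes two turns. In each turn she may bid on an earlier neighbor $i$ in any market where $i$ sells at a price below $v_{i,j}$ and $j$ has not yet bid. If such bids exist, she makes one that raises $\Phi$ the most. She then sells in three markets where she has not bid. All ties are broken by a fixed rule. Bids replace edges, and critical agents are matched, as in Algorithm~\ref{alg:two}.

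\begin{theorem}
\label{th:five}
Five Markets is $\nicefrac{4}{15}$-competitive for arbitrary graphs and values.
\end{theorem}

\begin{proof}
The sorted prices never fall; let $\alpha_i,\beta_i,\gamma_i$ and $\Phi$ denote final values. As in Section~\ref{sec:proof-main}, every market is a matching and the real one is carried out, so $\A=\frac15\sum_i(\alpha_i+\beta_i+\gamma_i)$.

Fix an edge $(i,j)$ of value $v$. At $j$'s first turn, $i$ sells in some market at a price of at most $\gamma_i$. If $v>\gamma_i$, a bid there would raise the sum of $i$'s prices by at least $v-\gamma_i$ and her highest price by at least $v-\alpha_i$. So the first turn raises $\Phi$ by at least $3(v-\gamma_i)+(v-\alpha_i)$. This also holds if $v\le\gamma_i$, when the bound is not positive.

At the second turn at most one market is closed to $j$, so $i$ sells in an open market at a price of at most $\beta_i$. In the same way, this turn raises $\Phi$ by at least $3(v-\beta_i)+(v-\alpha_i)$. The total increase $q_j\ge0$ due to $j$ therefore satisfies
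\[
8v_{i,j}\le(2\alpha_i+3\beta_i+3\gamma_i)+q_j.
\]
Summing over a maximum-weight matching and using $\sum_j q_j=\Phi$ gives
\[
8\,\Opt\le6\sum_i(\alpha_i+\beta_i+\gamma_i)=30\A. \qedhere
\]
\end{proof}

\subsection{Other bidding rules}

One can do better by citing much harder results. In \emph{matching with free disposal}, one side of a weighted bipartite graph is known in advance. Each vertex of the other side is assigned on arrival to at most one neighbor, and each known vertex earns the largest weight assigned to it. \citet{blanc2021}, improving on \citet{fahrbach2022}, give a randomized algorithm whose expected earnings are at least $\rho=0.5368$ times the maximum weight of a matching. A preprint of \citet{farhadi2026} reports a larger $\rho$.

Suppose $T$ is known, and run such an algorithm with the agents on both sides, joining each arriving $j$ to her earlier neighbors. This bipartite graph has a matching of value $\Opt$. In Algorithm~\ref{alg:two}, let $j$ bid on the agent $i$ to whom she is assigned, provided that $v_{i,j}>p_i$. The final prices are then the earnings, and the first paragraph of Section~\ref{sec:proof-main} gives $\A\ge\frac{\rho}{2}\Opt$. For $\rho=0.5368$ this is $0.2684$, slightly above $\nicefrac{4}{15}$.

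\section{Examples}

The instance that \citet{abjs2018} use for PDDA also shows that Theorem~\ref{th:main} is tight.

\begin{claim}
Two Markets is not $c$-competitive for any $c>\nicefrac{1}{4}$.
\end{claim}

\begin{proof}
Let $T=4$, $d=2$, $v_{1,3}=1-\epsilon$ and $v_{2,3}=v_{2,4}=1$, with all other values $0$. The only bid is that of agent $3$ on agent $2$. Hence $\A=\nicefrac{1}{2}$, while $\Opt=2-\epsilon$.
\end{proof}

On the same instance with small $\epsilon$, Five Markets has agent $3$ bid once on agent $2$ and once on agent $1$, after which agent $4$ bids twice on agent $2$. It collects $(4-\epsilon)/5$ in expectation. The gain comes from the extra weight that $\Phi$ puts on a seller's highest price, which spreads bids across sellers.

\section{Conclusion}

The $\nicefrac{1}{4}$ guarantee follows from one greedy inequality once each agent buys in one market and sells in another. Our proofs use the common waiting time $d$ only to ensure that agents become critical in their order of arrival, so they apply to any deadlines with that property. We have not revisited the results of \citet{abjs2018} on stochastic departures, and the gap to their upper bound of $\nicefrac{1}{2}$ remains.

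\end{document}
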